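\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\BB{\mathcal{B}(q)}
\def\Vir{\mathrm{Vir}}

\begin{document}

\begin{center}
{\large\bf Quasifinite modules over the Block type Lie algebras $\BB$:\\
a short proof by duality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf Abstract.}
Su, Xia and Xu showed that every quasifinite irreducible module over the
Block type Lie algebra $\BB$, $q\ne0$, has a highest weight, has a lowest
weight, or is uniformly bounded. We give a self-contained proof of about one
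page. It applies one elementary lemma twice, to the module and to its graded
dual, and ends with a single commutator. Neither the
Poincar\'e--Birkhoff--Witt theorem nor any result on Virasoro modules is
needed. We also give short proofs of their two accompanying classifications,
of quasifinite highest weight modules and of modules of the intermediate
series, correcting the latter at $q=-1$.
\smallskip

\noindent{\bf Key words:} Block type Lie algebras; quasifinite modules; graded
duals; uniformly bounded modules.

\noindent{\it Mathematics Subject Classification:} 17B10; 17B65; 17B68.\par}

\section{Introduction}

Lie algebras of Block type descend from the simple Lie algebras constructed in
\cite{B}. Their quasifinite representations have been studied, for example, in
\cite{CGZ,S2,SXX,WT}, with Mathieu's theorem on the Virasoro algebra \cite{M}
as the model. This note concerns the family treated by Su, Xia and Xu
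\cite{SXX}. For a nonzero complex number $q$, let $\BB$ be the complex Lie
algebra with basis $\{L_{\a,i},c\mid\a,i\in\Z,\ i\ge0\}$, in which $c$ is
central and
\begin{equation}\label{bracket}
[L_{\a,i},L_{\b,j}]=\big(\b(i+q)-\a(j+q)\big)L_{\a+\b,i+j}
+\delta_{\a+\b,0}\,\delta_{i+j,0}\,\frac{\a^3-\a}{12}\,c .
\end{equation}
Setting $\deg L_{\a,i}=\a$ and $\deg c=0$ gives a gradation
$\BB=\bigoplus_{\a\in\Z}\BB_\a$ with $\BB_0$ commutative. Put
$\BB_\pm=\bigoplus_{\pm\a>0}\BB_\a$. The elements $L_\a=q^{-1}L_{\a,0}$ and
$c$ span a copy $\Vir$ of the Virasoro algebra.

\begin{defi}
Let $V=\bigoplus_{\mu\in\Z}V_\mu$ be a nonzero graded $\BB$-module. We say
that $V$ is
\begin{itemize}\itemsep0pt
\item {\it irreducible} if its only graded submodules are $0$ and $V$;
\item {\it quasifinite}, {\it uniformly bounded}, or {\it of the intermediate
series} if the numbers $\dim V_\mu$ are, respectively, finite, bounded, or at
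most $1$;
\item a {\it highest} (resp.\ {\it lowest}) {\it weight module} if it is
generated by a homogeneous common eigenvector of $\BB_0$ which is killed by
$\BB_+$ (resp.\ $\BB_-$).
\end{itemize}
\end{defi}

A graded module with no nonzero proper submodules at all is irreducible in
this sense, so both meanings of the word are covered. Our purpose is to give a
simpler proof of the main theorem of \cite{SXX}, together with the bound
obtained in its proof.

\begin{theo}[{\cite[Theorem 1.3]{SXX}}]\label{main}
Let $V$ be a quasifinite irreducible $\BB$-module which is neither a highest
nor a lowest weight module. Then $V$ is uniformly bounded. In fact,
\begin{equation}\label{bound}
\dim V_{\mp n}\le3\dim V_0+\dim V_{\pm1}\qquad\text{for all }n\ge1 .
\end{equation}
\end{theo}

If the bound for $V_{-n}$ fails, then some nonzero vector is killed by four
particular elements of positive degree, and hence by the subalgebra they
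generate. We keep this opening from \cite{SXX}; the prototype of the theorem
is \cite[Lemma 1.7]{M}. The difficulty is to get from such a vector to a
highest weight vector. We know of two ways in which this has been done, for
$\BB$ or for related algebras.

The first is to quote Virasoro theory, as in \cite{CLW,GLZ}. The short proof
of \cite[Theorem 2.8]{CLW}, for instance, rests on \cite[Lemma 1.6]{M}, which
is this very step for $\Vir$. The second is Su's direct argument
\cite[Proposition 2.1]{S1}, one of the sources given for the omitted proof of
\cite[Lemma 2.3]{SXX}. The most compact version we know is the recent one for
algebras of differential operators in \cite[Lemmas 3.1 and 3.2]{CCLS}. For
$\BB$ this argument has four stages:
\begin{itemize}\itemsep0pt
\item[(a)] the vector is shown to be killed by a whole tail
$\bigoplus_{\a\ge K}\BB_\a$, which needs an extra argument because each
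$\BB_\a$ is infinite dimensional;
\item[(b)] a suitably ordered Poincar\'e--Birkhoff--Witt basis shows that the
upper half of $V$ is finitely generated over $\BB_+$;
\item[(c)] it is deduced that a single tail kills this entire half;
\item[(d)] $\BB_+$ is recovered from brackets of that tail with elements of
negative degree.
\end{itemize}

Our proof, which is all in Section 2, uses neither Virasoro theory nor any of
(a)--(d). The point is that if the degrees of $V$ are not bounded above, then
the {\it conclusion} of the opening step for $V$ supplies its {\it hypothesis}
for the graded dual of $V$. So for large $\a$ the operator $L_\a$ vanishes
both on leaving and on entering a given $V_\mu$, and the commutator
$[L_\a,L_{-\a}]$ yields a contradiction. Graded duals are a standard tool in
the subject (see, e.g., \cite[Lemma 2.4]{CCLS}); our contribution is this use
of them, which we have not seen elsewhere.

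The two other results of \cite{SXX} also have short proofs. We include them in
Sections 3 and 4, although Theorem \ref{main} does not depend on them. For
$\Lambda\in\BB_0^*$, let $L(\Lambda)$ be the irreducible highest weight module
on whose generator $\BB_0$ acts by $\Lambda$, and put
\[
\Delta_\Lambda(z,q)=\sum_{i\ge0}d_i\frac{z^i}{i!},\qquad
d_i=(2q+i)\Lambda(L_{0,i}).
\]
By a {\it quasipolynomial} we mean a finite sum of series $p(z)e^{az}$ with
$p\in\C[z]$, $a\in\C$, or equivalently a power series killed by
$f(\frac{d}{dz})$ for some nonzero polynomial $f$.

\begin{theo}[{\cite[Theorem 1.4]{SXX}}]\label{hw}
The module $L(\Lambda)$ is quasifinite exactly when $\Delta_\Lambda(z,q)$ is a
quasipolynomial.
\end{theo}

The last result involves the following modules from \cite{SXX}. For
$a,b\in\C$, the module $A_{a,b}$ has basis $\{v_\mu\mid\mu\in\Z\}$, with
\[
L_\a v_\mu=(a+\mu+b\a)v_{\a+\mu},\qquad cv_\mu=0,\qquad
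L_{\a,i}v_\mu=0\quad(i\ge1).
\]
The $v_\mu$ with $\mu\ne0$ span a submodule $A'_{0,1}$ of $A_{0,1}$. If $-2q$
is a positive integer, then $L_{0,-2q}$ never occurs on the right of
\eqref{bracket}, so it may act by any scalar $s$ instead of $0$. This gives
$A_{a,b}(s)$ and $A'_{0,1}(s)$. If $q=-1$, we may further modify $A_{a,b}(s)$
by setting $L_{\a,1}v_\mu=tv_{\a+\mu}$ with $t\in\C$. This gives
$A_{a,b}(s,t)$. Consider the condition
\begin{equation}\label{generic}
a\notin\Z\quad\text{or}\quad b\notin\{0,1\}.
\end{equation}

\begin{theo}[{cf.\ \cite[Theorem 1.5]{SXX}}]\label{ism}
An irreducible $\BB$-module of the intermediate series on which $\Vir$ acts
nontrivially is isomorphic to one of the following:
\begin{itemize}\itemsep0pt
\item[\rm(1)] $A'_{0,1}$, or $A_{a,b}$ with \eqref{generic}, when $-2q$ is not
a positive integer;
\item[\rm(2)] $A'_{0,1}(s)$, or $A_{a,b}(s)$ with \eqref{generic}, when $-2q$
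is a positive integer and $q\ne-1$;
\item[\rm(3)] $A'_{0,1}(s)$, or $A_{a,b}(s,t)$ with \eqref{generic} or
$t\ne0$, when $q=-1$.
\end{itemize}
\end{theo}

The alternative $t\ne0$ in (3) is a correction; see Remark \ref{correction}.
The conjecture of \cite{SXX} that all uniformly bounded irreducible modules
belong to the intermediate series was proved by Chen, Guo and Zhao \cite{CGZ}.
We neither use nor reprove their result.

In what follows, modules differing by a shift of degrees are identified, and
``for $\a\gg0$'' means ``for all sufficiently large integers $\a$''. The
threshold may depend on everything fixed beforehand.

\section{Proof of Theorem \ref{main}}

For $n\ge1$ put
\[
X_n=\{L_{n,0},\ L_{n,1},\ L_{n,2},\ L_{n+1,0}\}.
\]
The first lemma combines the generation statement behind
\cite[Lemma 2.1]{SXX} with a standard submodule argument (cf.\
\cite[Theorem 2.8]{CLW}). It asserts no uniformity in $i$, and none will be
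needed.

\begin{lemm}\label{kill}
Let $V$ be an irreducible $\BB$-module in which some $X_n$ kills a nonzero
homogeneous vector $v$. Then every $w\in V$ has the following property:
\begin{equation}\label{smooth}
\text{for each }i\ge0,\qquad L_{\a,i}w=0\quad\text{for }\a\gg0 .
\end{equation}
\end{lemm}

\begin{proof}
The vectors satisfying \eqref{smooth} form a graded submodule, because
$L_{\a,i}L_{\b,j}w\in L_{\b,j}L_{\a,i}w+\C L_{\a+\b,i+j}w$ for $\a\ne-\b$. So
it suffices to show that the set $S=\{i\mid L_{\a,i}v=0\text{ for }\a\gg0\}$
contains every $i\ge0$.

By \eqref{bracket}, the set $\{\a>0\mid L_{\a,0}v=0\}$ is closed under sums of
two distinct elements. It contains $n$ and $n+1$, hence $(2n+1)+kn+l(n+1)$ for
all $k,l\ge0$, hence all large integers. Thus $0\in S$.

Now let $i\in S$ and $j\in\{1,2\}$ with $j\ne i$. For $\a\gg0$, the vector $v$
is killed by
\[
[L_{\a,i},L_{n,j}]=\big(n(i+q)-\a(j+q)\big)L_{\a+n,i+j}.
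\]
As $i+q$ and $j+q$ are not both zero, the coefficient vanishes for at most one
$\a$. So $i+j\in S$. Taking $i=0$ gives $1,2\in S$, and then taking $j=1$
gives $3,4,\ldots\in S$.
\end{proof}

The {\it graded dual} of a quasifinite module $V$ is
$V^\vee=\bigoplus_\mu V_\mu^*$, with $V_\mu^*$ in degree $-\mu$ and action
$(x\varphi)(w)=-\varphi(xw)$. Taking annihilators matches the graded
submodules of $V^\vee$ with those of $V$, so $V^\vee$ is irreducible if $V$
is. By definition, for $x\in\BB_\a$,
\begin{equation}\label{transpose}
xV_\mu^*=0\quad\Longleftrightarrow\quad xV_{\mu-\a}=0 .
\end{equation}

\begin{lemm}\label{top}
If the module $V$ in Lemma \ref{kill} is quasifinite, then it is a highest
weight module.
\end{lemm}

\begin{proof}
Suppose that $V_m\ne0$ for arbitrarily large $m$. By Lemma \ref{kill}, $X_m$
kills the finite dimensional space $V_0\oplus V_{-1}$ for $m\gg0$. Choose such
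an $m$ with $V_m\ne0$. By \eqref{transpose}, $X_m$ kills $V_m^*\ne0$, so Lemma
\ref{kill} applies to $V^\vee$ as well.

Fix $\mu$. For $\a\gg0$, the element $L_{\a,0}$ now kills both $V_\mu$ and
$V_\mu^*$, that is, both $V_\mu$ and $V_{\mu-\a}$. Therefore
\[
[L_{\a,0},L_{-\a,0}]=-2q\a L_{0,0}+\frac{\a^3-\a}{12}\,c
\]
vanishes on $V_\mu$ for $\a\gg0$. The right side is polynomial in $\a$, so it
also vanishes on $V_\mu$ for $\a=1$. As $\mu$ was arbitrary, $L_{0,0}V=0$.
Then $[L_{0,0},L_{\a,i}]=q\a L_{\a,i}$ gives $\BB_\pm V=0$. So each of the
infinitely many nonzero $V_m$ is a submodule, contrary to irreducibility.

Hence there is a largest $m$ with $V_m\ne0$. The commutative algebra $\BB_0$
has a common eigenvector in the finite dimensional space $V_m$. This vector is
killed by $\BB_+$ and generates $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $V$ is not a highest weight module, Lemma \ref{top} shows that for each
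$n\ge1$ the map
\[
V_{-n}\to V_0\oplus V_0\oplus V_0\oplus V_1,\qquad
v\mapsto(L_{n,0}v,\ L_{n,1}v,\ L_{n,2}v,\ L_{n+1,0}v)
\]
is injective. This is \eqref{bound} for $V_{-n}$. Twisting $V$ by the
automorphism
\begin{equation}\label{flip}
L_{\a,i}\mapsto-L_{-\a,i},\qquad c\mapsto-c
\end{equation}
and reversing its gradation exchanges highest and lowest weight modules, and
gives \eqref{bound} for $V_n$.
\end{proof}

\section{Highest weight modules}

We follow the method of Kac and Radul \cite{KR}. Carrying it out directly
avoids the parabolic subalgebras and the criterion from \cite{KL} used in
\cite{SXX}.

Let $V=L(\Lambda)$, with generator $v\in V_0$. For
$f=\sum_jf_ju^j\in\C[u]$ write $L_\a(f)=\sum_jf_jL_{\a,j}$, and for $n\ge1$
put $P_n=\{f\mid L_{-n}(f)v=0\}$.

\begin{lemm}\label{P1}
The module $V$ is quasifinite if and only if $P_1\ne0$.
\end{lemm}

\begin{proof}
If $\dim V_{-1}<\infty$, then clearly $P_1\ne0$. Conversely, let $f\in P_1$ be
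monic of degree $i$. From $[L_{0,k},L_{-n}(g)]=-n(k+q)L_{-n}(u^kg)$ we get
$u^kP_n\subset P_n$ for $k\ne-q$. So if $P_n\ne0$, then $P_n$ contains a monic
polynomial $g$ of each large degree $j$, and thus has finite codimension.
Moreover $[L_{-1}(f),L_{-n}(g)]=L_{-n-1}(h)$ with $h\in P_{n+1}$, and the
coefficient of $u^{i+j}$ in $h$ is $j+q-n(i+q)$, which is nonzero for $j\gg0$.
By induction, every $P_n$ has finite codimension.

Thus $\dim\BB_\a v<\infty$ for all $\a$. The vectors with this property form a
graded submodule, since $\BB_\a xw\subset x\BB_\a w+\BB_{\a+\b}w$ for
$x\in\BB_\b$. So all vectors have it. Now $V_0=\C v$ and
$V_{-n}=\sum_{k=1}^n\BB_{-k}V_{k-n}$, and induction gives
$\dim V_{-n}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hw}]
The vectors of $V_{-1}$ killed by $\BB_1$ form a $\BB_0$-stable space killed
by $\BB_+$. This space generates a submodule lying in negative degrees, so it
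is zero. By \eqref{bracket},
\[
L_{1,i}L_{-1}(f)v=-\Big(\sum_jf_jd_{i+j}\Big)v,
\]
and the sum is the coefficient of $z^i/i!$ in
$f(\frac d{dz})\Delta_\Lambda(z,q)$. Hence $f\in P_1$ if and only if
$f(\frac d{dz})\Delta_\Lambda(z,q)=0$. Now apply Lemma \ref{P1}.
\end{proof}

\section{Modules of the intermediate series}

As in \cite{SXX}, we take the corresponding classification for $\Vir$ as known
in this section.

\begin{prop}[\cite{KS,M}]\label{vir}
A nontrivial irreducible graded $\Vir$-module whose homogeneous components
have dimension at most $1$ is isomorphic to $A'_{0,1}$, or to $A_{a,b}$ with
\eqref{generic}.
\end{prop}

The next lemma replaces the determinant computations of
\cite[Section 4]{SXX}. We regard matrix entries as exponential sequences in
the index $i$, in the spirit of \cite{KR} and \cite[Section 2]{CCLS}. Put
$r=1$ if $q\ne-1$, and $r=2$ if $q=-1$.

\begin{lemm}\label{geometric}
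On any $\BB$-module $V$ of the intermediate series, $L_{\a,i}$ acts as zero
whenever $i\ge r$ and $(\a,i)\ne(0,-2q)$. If $V$ is irreducible and $-2q$ is a
positive integer, then $L_{0,-2q}$ acts as a scalar $s$.
\end{lemm}

\begin{proof}
Let $v_\mu$ span $V_\mu$. For $\a\ne0$ write
$L_{\a,i}v_\mu=e_i(\a,\mu)v_{\a+\mu}$, taking $e_i(\a,\mu)=0$ if $V_\mu$ or
$V_{\a+\mu}$ is zero. Fix $\a,\mu$ and abbreviate this to $e_i$. The element
$L_{0,k}$ acts by a scalar on each component, and
$[L_{0,k},L_{\a,i}]=\a(k+q)L_{\a,i+k}$. So for each $k\ne-q$ there is a scalar
$\lambda_k$ with
\[
e_{i+k}=\lambda_ke_i\qquad\text{for all }i\ge0 .
\]
If $q\ne-1$, the sequence $(e_i)$ is therefore geometric. If $q=-1$, then
either $\lambda_2=0$, or $\lambda_2e_{i+1}=e_{i+3}=\lambda_3e_i$ shows that it
is geometric. In all cases,
\begin{equation}\label{alternative}
\text{either }e_i=0\text{ for all }i\ge r,\qquad\text{or }
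e_i=e_0z^i\text{ for all }i,\text{ with }e_0z\ne0 .
\end{equation}

Suppose that the second alternative holds for a pair $(\g,\mu)$ with $\g\ne0$.
Write $\g=\a+\b$ with $\a,\b\ne0$. Applying $[L_{\a,i},L_{\b,0}]$ to $v_\mu$
gives
\[
\big(\b i+(\b-\a)q\big)\,e_0(\g,\mu)\,z^i
=e_0(\b,\mu)\,e_i(\a,\b+\mu)-e_0(\b,\a+\mu)\,e_i(\a,\mu).
\]
By \eqref{alternative}, this expresses the sequence $(iz^i)_{i\ge2}$ as a
linear combination of geometric sequences. That is impossible, because the
sequences $(i^ky^i)_{i\ge2}$, for $k\ge0$ and $y\in\C\setminus\{0\}$, are
linearly independent. So $L_{\g,i}V=0$ for $\g\ne0$ and $i\ge r$. The relation
$[L_{1,i},L_{-1,0}]=-(i+2q)L_{0,i}$ completes the proof of the first
assertion.

If $-2q$ is a positive integer, then $-2q\ge r$, so
$[L_{0,-2q},L_{\a,i}]=-q\a L_{\a,i-2q}$ acts as zero. The eigenspaces of
$L_{0,-2q}$ are thus graded submodules, which gives the second assertion.
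\end{proof}

For $q=-1$ it remains to find the action of the elements $I_\a=L_{\a,1}$,
which satisfy
\begin{equation}\label{HV}
[L_\a,I_\b]=\b I_{\a+\b},\qquad[I_\a,I_\b]=0 .
\end{equation}
This is a special case of the known classification for the twisted
Heisenberg--Virasoro algebra \cite{LZ}. Lemma \ref{top} allows a direct proof.

\begin{lemm}\label{minusone}
Let $q=-1$, and let $V$ be a module as in Theorem \ref{ism} on which some
$I_\a$ acts nontrivially. Then $V\cong A_{a,b}(s,t)$ with $t\ne0$.
\end{lemm}

\begin{proof}
All identities below are between operators on $V$. By Lemma \ref{geometric},
the $L_{\a,i}$ with $i\ge2$ are scalars.

{\it Step 1: $I_1$ is not nilpotent.} The space $\sum_\a I_\a V$ is a nonzero
graded submodule, so it equals $V$. If $I_1^m=0$ with $m\ge1$, then
$mI_1^{m-1}I_\a=[L_{\a-1},I_1^m]=0$ for all $\a$, and so $I_1^{m-1}=0$.
Repeating this leads to $V=0$, which is absurd.

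{\it Step 2: $I_1$ is bijective.} As $\Vir$ acts nontrivially, so does $L_0$.
A homogeneous vector not killed by $L_0$ generates a $\Vir$-module with a
nontrivial irreducible graded quotient. By Proposition \ref{vir}, at most one
$V_\mu$ is zero. In particular $V$ is neither a highest nor a lowest weight
module, and it suffices to prove that $I_1$ is injective.

Suppose $I_1v=0$ with $0\ne v\in V_\mu$. By \eqref{HV},
$I_1^2yv=[I_1,[I_1,y]]v=0$ for all $y\in\BB$. By Lemma \ref{top} and its twist
by \eqref{flip}, for each $n\ge1$ and each sign, the space $\BB v$ contains a
nonzero vector of degree $\mu\pm n$ or $\mu\pm(n+1)$. Since also
$I_1V_\mu=0$, the operator $I_1^2$ kills at least one of any two consecutive
components of $V$. Then $I_1^3=0$, contrary to Step 1.

{\it Step 3: the action.} Each $I_\b$ commutes with the bijection $I_1$, so
$I_\b=t_\b I_1^\b$ for scalars $t_\b$ with $t_1=1$. The relation
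$[L_\a,I_2]=2I_{\a+2}$ becomes $t_2t_{\a+1}=t_{\a+2}$. Hence $t:=t_0\ne0$ and
$t_\a=t^{1-\a}$. With $x=t^{-1}I_1$ we have $I_\a=tx^\a$ and
$[L_\a,x]=x^{\a+1}$. Choose $0\ne v_0\in V_0$, put $v_\mu=x^\mu v_0$, and
write $L_\a v_0=a_\a v_\a$. Then
\[
I_\a v_\mu=tv_{\a+\mu},\qquad L_\a v_\mu=(a_\a+\mu)v_{\a+\mu}.
\]
For $\a=\pm1$, the relation $[L_\a,L_\b]=(\b-\a)L_{\a+\b}$ reads
$\b a_\b-\a a_\a=(\b-\a)a_{\a+\b}$. Put $a=a_0$ and $b=a_1-a_0$. The cases
$(\a,\b)=(1,-1),(-1,2),(1,-2)$ give $a_\g=a+b\g$ for $|\g|\le2$. Since
$L_{\pm1}$ and $L_{\pm2}$ generate $\Vir$, all of $\Vir$ acts as it does on
$A_{a,b}$. Together with Lemma \ref{geometric}, this shows that
$V\cong A_{a,b}(s,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ism}]
Outside the case settled by Lemma \ref{minusone}, Lemma \ref{geometric} shows
that all $L_{\a,i}$ with $i\ge1$ act as zero, except that $L_{0,-2q}$, when it
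exists, acts as a scalar $s$. The module is then irreducible over $\Vir$, and
Proposition \ref{vir} gives the stated list.
\end{proof}

\begin{rema}\label{correction}
For $t\ne0$, the module $A_{a,b}(s,t)$ is irreducible for all $a$ and $b$,
because the $I_\a$ carry any basis vector to a nonzero multiple of any other.
When \eqref{generic} fails, it is reducible over $\Vir$. Such modules, for
example $A_{0,0}(0,1)$, are missing from Theorem 1.5(3) in the arXiv version
of \cite{SXX}, and they are exceptions to Lemma 4.3 there. This does not
affect Theorems \ref{main} and \ref{hw}.
\end{rema}

\end{document}
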